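\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\newtheorem{thml}{Theorem}
\newtheorem{claimf}{Claim}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{$\alpha_i$-Metric Graphs Are $i$-Hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A graph is $\alpha_i$-metric if two shortest paths glued along a common terminal edge always form a walk whose length exceeds the distance between its ends by at most $i$. Dragan and Ducoffe (2024) proved that these graphs have hyperbolicity at most $i+\lceil (i+1)/2\rceil$, and at most $1$ if $i=1$. We prove that, for every $i\ge1$, every $\alpha_i$-metric graph is $i$-hyperbolic. The proof is elementary, and it uses neither injective hulls nor forbidden subgraphs. The bound is sharp for $i=1$ and $i=2$. In general it is within a factor $7/5+o(1)$ of the optimum: for every $k\ge1$ we construct a planar $\alpha_{7k-1}$-metric graph of hyperbolicity at least $5k$. As an application, the additive error of the known linear-time approximation of the diameter of $\alpha_i$-metric graphs drops from $3i+2$ to $2i$.
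\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs in this paper are finite, simple, unweighted and connected. We write $d(u,v)$ for the distance between two vertices, and $I(u,v)=\{x: d(u,x)+d(x,v)=d(u,v)\}$ for the \emph{interval} between them. We are interested in the following two conditions on quadruples of vertices, where $i$ is a nonnegative integer and $\delta\ge 0$.
\begin{description}
\item[$\alpha_i$-metric property:] whenever $v\in I(u,w)$ and $w\in I(v,x)$ are adjacent, $d(u,x)\ge d(u,v)+d(v,x)-i$.
\item[$\delta$-hyperbolicity:] among the three sums $d(u,v)+d(w,x)$, $d(u,w)+d(v,x)$ and $d(u,x)+d(v,w)$, the largest exceeds the second largest by at most $2\delta$.
\end{description}
A graph is \emph{$\alpha_i$-metric}, respectively \emph{$\delta$-hyperbolic}, if the condition holds for all its quadruples. Its \emph{hyperbolicity} is the least $\delta$ for which it is $\delta$-hyperbolic. We denote by $f(i)$ the largest hyperbolicity of an $\alpha_i$-metric graph. This function is nondecreasing, and our goal is to estimate it.

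\paragraph{Related work.}
The $\alpha_i$-metric property goes back to Chepoi~\cite{Ch86} and to Yushmanov and Chepoi~\cite{YuCh91}, and hyperbolicity to Gromov~\cite{Gromov}. Bandelt and Chepoi~\cite{BaCh03} used $\alpha_1$-metric graphs in their description of the $\frac12$-hyperbolic graphs. Chordal graphs are $\alpha_1$-metric~\cite{Ch86}, and some of them have hyperbolicity $1$~\cite{BKM01}. Distance problems on $\alpha_i$-metric graphs were studied in~\cite{DrDu23}.

The closest work is that of Dragan and Ducoffe~\cite{DrDu24}, who proved
\[
\frac{i+1}{2}\ \le\ f(i)\ \le\ i+\left\lceil\frac{i+1}{2}\right\rceil .
\]
The lower bound comes from triangular grids, and they conjectured it to be the right value. The upper bound comes from the interval thinness of the injective hull. They also proved $f(1)=1$, by a separate argument based on the structure theorem of~\cite{YuCh91}. The value $f(0)=\frac12$ was known before (see~\cite{WuZh11,DrDu24}). Later, Dragan, Ducoffe, Habib and Viennot~\cite{DDHV24} studied the more general bow metrics. They bounded hyperbolicity in terms of the interval thinness and the side-length of metric triangles. This gives no bound on $f(i)$ for $i\ge2$, since $\alpha_2$-metric graphs have arbitrarily long metric triangles~\cite{DrDu24}. We are not aware of a published improvement of the upper bound above.

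\paragraph{Our Contributions.}
Our main result, proved in Section~\ref{sec:upper}, lowers the leading constant of the upper bound from $3/2$ to $1$ and removes the additive term.
\begin{thml}[see Theorem~\ref{thm:main}]
For every $i\ge1$, every $\alpha_i$-metric graph is $i$-hyperbolic.
\end{thml}
This improves on~\cite{DrDu24} for every $i\ge2$. For $i=1$ it gives a short new proof of the second main theorem of that paper. The proof rests on a new four-point inequality (Lemma~\ref{lem:key}), which we apply at the two ends of one well-chosen edge.

In Section~\ref{sec:lower} we show that there is little room left.
\begin{thml}[see Theorem~\ref{thm:lower} and Corollary~\ref{cor:f}]
There is a planar $\alpha_2$-metric graph of hyperbolicity $2$. For every $k\ge1$, there is a planar $\alpha_{7k-1}$-metric graph of hyperbolicity at least $5k$.
\end{thml}
Hence $f(2)=2$ and $\frac57 i-O(1)\le f(i)\le i$. In particular, the leading constant is not $1/2$. We do not determine $f(i)$ for $i\ge3$; this question is discussed in Section~\ref{sec:ccl}.

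\section{Preliminaries}\label{sec:prelim}

For $0\le k\le d(u,v)$, the \emph{slice} $S_k(u,v)$ consists of the vertices of $I(u,v)$ at distance $k$ from $u$. The \emph{defect} of a vertex $x$ with respect to $s,t$ is
\[
\eps_x(s,t)=d(s,x)+d(x,t)-d(s,t)\ \ge 0 .
\]
An edge $xy$ \emph{splits} $s,t$ if one of $s,t$ is closer to $x$ than to $y$, and the other is closer to $y$ than to $x$. In this case $\eps_x(s,t)=\eps_y(s,t)$. By definition, a graph is $\alpha_i$-metric if and only if $\eps_x(s,t)\le i$ whenever an edge $xy$ splits $s,t$.

In this section and the next one, $G$ is an $\alpha_i$-metric graph. The first lemma only restates the definition.

\begin{lemma}\label{lem:step}
Let $xy$ be an edge with $\eps_x(s,t)>i$. Then $xy$ does not split $s,t$. Equivalently, the values of $d(\cdot,s)-d(\cdot,t)$ at $x$ and at $y$ differ by at most one.
\end{lemma}

The second lemma extends this from edges to shortest paths. We will need its equality case.

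\begin{lemma}\label{lem:path}
Let $w,y,a,v$ be vertices such that
\[
d(y,a)-d(y,v)-d(w,a)+d(w,v)>d(w,y).
\]
Then $d(y,a)+d(w,v)-d(w,y)-d(a,v)\le i$. If equality holds, then some neighbour of $w$ is closer than $w$ to both $y$ and $v$.
\end{lemma}
\begin{proof}
Follow a shortest path from $w$ to $y$. By the hypothesis, $d(\cdot,a)-d(\cdot,v)$ increases by two along some edge $zz'$ of this path. This edge splits $a,v$, and so
\[
i\ge\eps_z(a,v)\ge \big(d(y,a)-d(y,z)\big)+\big(d(w,v)-d(w,z)\big)-d(a,v).
\]
As $d(w,z)+d(z,y)=d(w,y)$, the inequality follows. If equality holds, then $z\in I(w,v)$. Since $z'$ is closer to $v$ than $z$, the subpath from $w$ to $z'$ then begins a shortest $(w,v)$-path. Its second vertex is the required neighbour.\qed
\end{proof}

The third lemma is a variation of Lemmas 1 and 2 in~\cite{DrDu23}, and it is proved by the same descent.

\begin{lemma}\label{lem:thin}
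If $d(u,x)=d(u,w)$ then, for every vertex $v$,
\[
d(x,w)\le i+1+\eps_x(u,v)+\eps_w(u,v).
\]
\end{lemma}
\begin{proof}
For any two vertices $x,w$, let $\theta(x,w)=d(x,w)-\eps_x(u,v)-\eps_w(u,v)$. Assume $\theta(x,w)\ge i+2$ and $d(u,x)\le d(u,w)+1$, and let $x'$ be a neighbour of $x$ closer to $u$. We have
\[
\eps_x(w,v)=\theta(x,w)+2\eps_x(u,v)+d(u,w)-d(u,x)\ge i+1 .
\]
By Lemma~\ref{lem:step}, $d(\cdot,w)-d(\cdot,v)$ decreases by at most one from $x$ to $x'$. Since $d(\cdot,u)$ decreases by one, $\theta(x',w)\ge\theta(x,w)$.

The function $\theta$ is symmetric. Hence, starting from a counterexample to the lemma, we can move $x$ and $w$ alternately towards $u$ while keeping $\theta\ge i+2$. We end with $\theta(u,u)=0$, a contradiction.\qed
\end{proof}

\section{Hyperbolicity of $\alpha_i$-metric graphs for $i\ge1$}\label{sec:upper}

Throughout this section, $i\ge1$.

\subsection{A four-point inequality}

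Given three vertices $u,v,a$, define for every vertex $x$
\begin{align*}
p(x)&=\eps_x(v,a)-\eps_x(u,v)=d(x,a)-d(x,u)+d(u,v)-d(v,a),\\
q(x)&=\eps_x(u,a)-\eps_x(u,v)=d(x,a)-d(x,v)+d(u,v)-d(u,a).
\end{align*}
These are the amounts by which the sum $d(u,v)+d(x,a)$ exceeds the two other distance sums of the quadruple $u,v,x,a$. Note that $p(v)=q(u)=0$.

\begin{lemma}\label{lem:key}
If $p(x)\ge i+1$ and $q(x)\ge i+1$, then
\[
p(x)+q(x)-\eps_x(u,v)\le 3i+1 .
\]
\end{lemma}
\begin{proof}
Let $\Phi(x)=p(x)+q(x)-\eps_x(u,v)$. Up to an additive constant, $\Phi(x)$ equals $2\big(d(x,a)-d(x,u)-d(x,v)\big)$. Call $x$ \emph{bad} if $p(x),q(x)\ge i+1$ and $\Phi(x)\ge3i+2$, and suppose that a bad vertex exists. Choose a bad vertex $x$ minimizing $\eta=\eps_x(u,v)$ and, subject to this, minimizing $k=d(u,x)$. Since $q(u)=0$, we have $k\ge1$.

\begin{claimf}\label{cl:flat}
We have $q(x)=i+1$ and $p(x)\ge 2i+1+\eta$. There is a path $x=x_0,x_1,\dots,x_{\eta+1}$ along which the distance to $u$ increases at each step, the distance to $v$ decreases at each step, and the distance to $a$ is constant.
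\end{claimf}
Let $z$ be any bad vertex, and let $z'$ be a neighbour of $z$ closer to $v$. Then $q(z')\ge q(z)$ and $\eps_{z'}(u,v)\le\eps_z(u,v)$. Since $\eps_z(u,a)\ge q(z)>i$, Lemma~\ref{lem:step} gives $p(z')\ge p(z)-1$, and therefore $\Phi(z')\ge\Phi(z)$. Thus $z'$ is bad provided that $p(z)\ge i+2$. Symmetrically, if $q(z)\ge i+2$, then a neighbour of $z$ closer to $u$ is bad and has no larger defect with respect to $u,v$.

The choice of $x$ now implies $q(x)=i+1$. Hence $p(x)\ge2i+1+\eta\ge i+2+\eta$. As $p(v)=0$, we can make $\eta+1$ steps from $x$ towards $v$, and all the vertices $x_j$ reached are bad. By minimality, $\eps_{x_j}(u,v)=\eta$, so each step increases the distance to $u$. Both $\eps_{x_j}(u,a)$ and $\eps_{x_j}(v,a)$ exceed $i$. By Lemma~\ref{lem:step}, the distance to $a$ can neither decrease nor increase.\hfill$\diamond$

\medskip
Let $y=x_{\eta+1}$, $A=d(u,a)-k$ and $B=d(u,v)-k$. By Claim~\ref{cl:flat}, for $0\le j\le\eta+1$,
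\begin{equation}\label{eq:xj}
d(x_j,u)=k+j,\qquad d(x_j,v)=B+\eta-j,\qquad d(x_j,a)=A+i+1+\eta .
\end{equation}
The inequality $p(x)\ge2i+1+\eta$ reads
\begin{equation}\label{eq:AB}
A+B-d(a,v)\ge i .
\end{equation}
As $d(a,v)\ge B-A$, we get $A\ge0$, so the slice $S_k(u,a)$ is nonempty. Let $w$ be a vertex of $S_k(u,a)$ closest to $v$, and let $\beta=\eps_w(u,v)$. Then $d(w,a)=A$ and $d(w,v)=B+\beta$.

\begin{claimf}\label{cl:slide}
Let $z$ be a vertex and $M$ an integer. If $d(x,z)\le M$ and $d(z,v)<M+B-i$, then $d(y,z)\le M$.
\end{claimf}
Otherwise, $d(x_j,z)=M$ and $d(x_{j+1},z)=M+1$ for some $j\le\eta$. The edge $x_jx_{j+1}$ splits $z,v$, whereas $\eps_{x_j}(z,v)\ge M+B-d(z,v)>i$.\hfill$\diamond$

\begin{claimf}\label{cl:beta}
We have $\beta=0$ and $d(w,y)=i+1+\eta$.
\end{claimf}
Let $M=i+1+\eta+\beta$. By Lemma~\ref{lem:thin}, $d(x,w)\le M$, and so $d(y,w)\le M$ by Claim~\ref{cl:slide}. By (\ref{eq:xj}),
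\[
d(y,a)-d(y,v)-d(w,a)+d(w,v)=M+1 .
\]
Thus Lemma~\ref{lem:path} applies, and it gives
\[
\big(A+B-d(a,v)\big)+\big(M-d(w,y)\big)\le i .
\]
In view of (\ref{eq:AB}), equality holds, $A+B-d(a,v)=i$, and $d(w,y)=M$. By the equality case of Lemma~\ref{lem:path}, some neighbour $w'$ of $w$ is closer to both $y$ and $v$. Moreover,
\[
\eps_w(u,y)=k+M-(k+\eta+1)=i+\beta,\qquad \eps_w(a,v)=i+\beta .
\]
If $\beta\ge1$, then Lemma~\ref{lem:step} gives $d(w',u)\le k$ and $d(w',a)\le A$. Then $w'\in S_k(u,a)$, against the choice of $w$.\hfill$\diamond$

\begin{claimf}\label{cl:eta}
We have $\eta=0$, and $d(w^-,y)=i+2$ for every neighbour $w^-$ of $w$ closer to $u$.
\end{claimf}
Let $M=i+1+\eta$, and let $w^-$ be such a neighbour (one exists, as $k\ge1$). Since $w\in I(u,a)\cap I(u,v)$, we have $d(w^-,a)=A+1$ and $d(w^-,v)=B+1$. Hence
\[
d(y,a)-d(y,v)-d(w^-,a)+d(w^-,v)=M+1 .
\]
If $d(w^-,y)\le M$, then Lemma~\ref{lem:path} gives $A+B+1-d(a,v)\le i$, contradicting (\ref{eq:AB}). So $d(w^-,y)=M+1$.

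On the other hand, $d(x,w^-)\le M$. Indeed, $d(x,w)\le M$ by Lemma~\ref{lem:thin}, so otherwise the edge $ww^-$ would split $u,x$ with $\eps_w(u,x)=M>i$. If $\eta\ge1$, then $d(w^-,v)=B+1<M+B-i$, and Claim~\ref{cl:slide} gives $d(w^-,y)\le M$. Therefore $\eta=0$.\hfill$\diamond$

\medskip
At this point $x,w\in S_k(u,v)$, the vertex $y$ is adjacent to $x$, and $d(w,y)=i+1$. Let $c\in I(u,x)\cap I(u,w)$ be furthest from $u$, and let $t=d(c,x)=d(c,w)$. Then $d(c,a)=A+t$ and $d(c,v)=B+t$. By (\ref{eq:xj}) and (\ref{eq:AB}),
\begin{align*}
d(x,a)-d(x,v)-d(c,a)+d(c,v)&=i+1,\\
d(x,a)+d(c,v)-d(c,x)-d(a,v)&\ge 2i+1 .
\end{align*}
So Lemma~\ref{lem:path}, applied to $c,x,a,v$, forces $t\ge i+1$.

Let $x'$ be a neighbour of $c$ in $I(c,x)$, and let $w^-$ be a neighbour of $w$ in $I(c,w)$. The choice of $c$ gives $d(x',w)\ge t$, while $d(x',y)\le t$. Hence $\eps_w(x',y)\ge i+1$. By Claim~\ref{cl:eta}, $y$ is closer to $w$ than to $w^-$. By Lemma~\ref{lem:step}, it follows that
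\[
d(x',w^-)\ge d(x',w)\ge t>d(c,w^-).
\]
As $v$ is closer to $x'$ than to $c$, the edge $cx'$ splits $w^-,v$. However,
\[
\eps_c(w^-,v)=(t-1)+(B+t)-(B+1)=2t-2\ge2i>i .
\]
This contradiction proves the lemma.\qed
\end{proof}

\subsection{Hyperbolicity}

Lemma~\ref{lem:key} does not bound the hyperbolicity by itself, because the defect $\eps_x(u,v)$ may be large. We apply it twice, in such a way that the defects cancel.

\begin{theorem}\label{thm:main}
If $i\ge1$ and $G$ is $\alpha_i$-metric, then $G$ is $i$-hyperbolic.
\end{theorem}
\begin{proof}
Otherwise, there are vertices $u,v,a,b$ such that both
\begin{align*}
P&=d(u,v)+d(a,b)-d(u,b)-d(a,v),\\
Q&=d(u,v)+d(a,b)-d(u,a)-d(b,v)
\end{align*}
are at least $2i+1$. Let $p,q$ be the functions associated with $(u,v,a)$. Let $p',q'$ be the corresponding functions for $(b,a,v)$, that is,
\[
p'(z)=\eps_z(a,v)-\eps_z(a,b),\qquad q'(z)=\eps_z(b,v)-\eps_z(a,b).
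\]
Expanding the definitions, we get for every $z\in I(u,b)$
\begin{equation}\label{eq:pq}
p(z)=P+\eps_z(a,b),\qquad p'(z)=P+\eps_z(u,v),\qquad q(z)+q'(z)=Q .
\end{equation}

Follow a shortest path from $u$ to $b$. All its vertices satisfy $\eps_z(a,v)\ge P>i$. By Lemma~\ref{lem:step}, $q$ changes by at most one along each edge. Since $q(u)=0$ and $q(b)=Q$, there are consecutive vertices $z',z$, in this order, with $q(z')=i$ and $q(z)=i+1$.

For a vertex $x$, let $\gamma(x)=\eps_x(u,v)-\eps_x(a,b)$. Up to an additive constant, $\gamma(x)$ equals $d(x,u)-d(x,b)-q(x)$. Therefore
\[
\gamma(z)=\gamma(z')+1 .
\]
By (\ref{eq:pq}), Lemma~\ref{lem:key} applies to $(u,v,a)$ and $z$. It gives
\[
P+(i+1)-\gamma(z)\le3i+1,\qquad\text{so}\qquad\gamma(z)\ge1 .
\]
Since $q'(z')=Q-i\ge i+1$, it also applies to $(b,a,v)$ and $z'$. It gives
\[
P+(Q-i)+\gamma(z')\le3i+1,\qquad\text{so}\qquad\gamma(z')\le-1 .
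\]
These three relations are incompatible.\qed
\end{proof}

The theorem does not extend to $i=0$, since $f(0)=\frac12$.

\subsection{Algorithmic Applications}

The \emph{eccentricity} of a vertex is its largest distance to another vertex, and the \emph{diameter} $diam(G)$ is the largest eccentricity. In a $\delta$-hyperbolic graph, a vertex furthest from any given vertex has eccentricity at least $diam(G)-2\delta$~\cite{ChDEHV08}. Theorem~\ref{thm:main} thus gives the following.

\begin{corollary}
Let $G$ be $\alpha_i$-metric, with $i\ge1$. A vertex furthest from any given vertex has eccentricity at least $diam(G)-2i$. So two breadth-first searches approximate the diameter within an additive error of $2i$.
\end{corollary}

The previous guarantee was $3i+2$~\cite{DrDu23}, and $2$ in the case $i=1$~\cite{DrDu24}.

\section{Planar $\alpha_i$-metric graphs of large hyperbolicity}\label{sec:lower}

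Fix positive integers $\lambda,m$ with $\lambda\le m\le3\lambda/2$, and set
\[
n=m+2\lambda,\qquad D=m+\lambda,\qquad N=n+D,\qquad r=m-\lambda+1 .
\]
Note that $1\le r\le\lambda$ and $2(r-1)\le\lambda$. We construct a planar $\alpha_{n-1}$-metric graph of hyperbolicity at least $D$. Its distances are computed with the alternating cuts of Chepoi, Deza and Grishukhin~\cite{CDG97}, which we call walls. We prove all the properties of these cuts that we use.

\subsection{Construction}

The \emph{triangular grid} has vertex set $\mathbb Z^2$, and two points are adjacent if their difference is $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. The \emph{height} of $(x,y)$ is $h=x+y-n$. Let $T$ be the trapezoid induced by the points with $x,y\ge0$ and $0\le h\le D$ (Fig.~\ref{fig:T}). Let $\bar T$ be a copy of $T$, with coordinates $\bar x,\bar y,\bar h$. We glue them as follows.
\begin{itemize}
\item The path $h=0$, $\lambda\le x\le D$ of $T$ is identified with its copy in $\bar T$.
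\item We add a grid triangle $L=\{(\sigma,\tau):\sigma,\tau\ge0,\ \sigma+\tau\le\lambda\}$. Its vertex $(\sigma,0)$ is identified with $(\lambda-\sigma,D+\sigma)\in T$, and its vertex $(0,\tau)$ with $(\lambda-\tau,D+\tau)\in\bar T$. The coordinates are extended to $L$ by
\[
x=\bar x=\lambda-\sigma-\tau,\qquad y=D+\sigma,\qquad \bar y=D+\tau .
\]
\item We add a triangle $R$ in the same way, with $x,\bar x$ and $y,\bar y$ exchanged.
\end{itemize}
The result $G_0$ is a triangulated disc.

Next, we single out three triangles of side $r$ in $T$. Each has the form $\{s,t\ge0,\ s+t\le r\}$ in local grid coordinates $(s,t)$:
\[
\begin{array}{lll}
\Delta_0:\ \ &(s,t)=(D-x,\ D-y),\qquad& s+t=m-h;\\
\Delta_1:& (s,t)=(x-\lambda,\ D-h),& s+t=2D-y;\\
\Delta_2:& (s,t)=(y-\lambda,\ D-h),& s+t=2D-x.
\end{array}
\]
In each of them, and in each of their copies in $\bar T$, delete the edges that lie on a line $s+t=c$ with $0<c<r$. Let $G(\lambda,m)$ be the resulting plane graph. Its inner faces are triangles and quadrilaterals. It is symmetric under the exchange of $x,\bar x$ with $y,\bar y$, and under the exchange of $T$ with $\bar T$.

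The \emph{strip} of $\Delta_j$ is the part $0\le s+t\le r$ of $T$. The triangles $\Delta_1,\Delta_2$ have $h\ge D-r\ge m$, and the triangles $\Delta_0,\Delta_2$ have $y\le D\le 2D-r$. Therefore:
\begin{equation}\label{eq:strip}
\text{each triangle lies weakly on one side of the strip of any other.}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.8cm,y=0.69cm]
\fill[black!15] (0,3)--(-1,1)--(1,1)--cycle;
\fill[black!15] (-4,5)--(-2,5)--(-3,3)--cycle;
\fill[black!15] (4,5)--(2,5)--(3,3)--cycle;
\begin{scope}
\clip (-3.5,0)--(3.5,0)--(6,5)--(-6,5)--cycle;
\foreach \k in {0,...,5} \draw (-6,\k)--(6,\k);
\foreach \k in {0,...,12}{
 \draw ({\k-3.5},0)--({\k-6},5);
 \draw ({3.5-\k},0)--({6-\k},5);}
\end{scope}
\draw (-3.5,0)--(3.5,0)--(6,5)--(-6,5)--cycle;
\draw[black!15,line width=1.5pt] (-0.5,2)--(0.5,2) (-3.5,4)--(-3,5) (3.5,4)--(3,5);
\draw[red,thick,dotted] (-0.5,2)--(0.5,2) (-3.5,4)--(-3,5) (3.5,4)--(3,5);
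\draw[line width=2pt] (-1.5,0)--(1.5,0);
\node[above] at (-6,5) {$u$}; \node[above] at (6,5) {$a$};
\node[above] at (-3,5) {$\Delta_1$}; \node[above] at (3,5) {$\Delta_2$};
\node[below] at (-2.5,0) {$L$}; \node[below] at (0,0) {$\bar T$};
\node[below] at (2.5,0) {$R$};
\end{tikzpicture}
\caption{The trapezoid $T$ for $\lambda=2$ and $m=3$. The shaded triangle in the middle is $\Delta_0$. The dotted edges are deleted. The labels at the bottom show what is glued to each part of the base.}
\label{fig:T}
\end{figure}

\subsection{Walls and distances}

In $G_0$, let $X_j$ be the set of edges along which $x$ changes between $j-1$ and $j$. Define $Y_j,\bar X_j,\bar Y_j$ in the same way. Define $H_l$ in $T$ and $\bar H_l$ in $\bar T$ in the same way from the heights. The \emph{walls} of $G_0$ are the following sets:
\begin{itemize}
\item the \emph{horizontal} walls $H_l$ and $\bar H_l$, for $1\le l\le D$;
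\item the \emph{outer} walls $X_j=\bar X_j$ and $Y_j=\bar Y_j$, for $1\le j\le\lambda$, where the parts in $T$ and $\bar T$ are joined through $L$ or $R$;
\item the \emph{middle} walls $X_j\cup\bar Y_{n+1-j}$ and $Y_j\cup\bar X_{n+1-j}$, for $\lambda<j\le D$, each of which we denote by either of its two parts;
\item the \emph{corner} walls $X_j,Y_j,\bar X_j,\bar Y_j$, for $D<j\le N$.
\end{itemize}
Each edge lies in exactly two walls. Each wall is the set of edges crossed by a simple curve that cuts the disc in two. Thus it separates the vertices into two sides. On each side, the ends of its edges lie on a path that runs along the curve, which we call a \emph{rail}. A wall \emph{meets} a path if they share an edge.

Up to symmetry, the rails of $G_0$ and the walls that meet them are as follows.
\begin{enumerate}
\item[(R1)] The line $h=c$ in $T$. It meets only walls $X_j$ and $Y_j$.
\item[(R2)] The line $x=c$, for $c\le\lambda$, through $T$, $L$ and $\bar T$. It meets only horizontal walls and corner walls $Y_j,\bar Y_j$.
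\item[(R3)] The line $x=c$ in $T$ followed by the line $\bar y=n-c$ in $\bar T$, for $\lambda\le c\le D$. It meets horizontal walls, the walls $Y_j$ with $n-c<j\le N-c$ in $T$, and the walls $\bar X_j$ with $c<j\le D+c$ in $\bar T$. The latter are corner walls, or middle walls $Y_{j'}$ with $\lambda<j'\le n-c$.
\item[(R4)] The line $y=c$, for $c\ge D$, in $T\cup L$. It meets only walls $H_l$, walls $X_j$ with $j\le N-c$, and walls $\bar Y_j$ with $D<j\le N-c$.
\end{enumerate}
In all cases, no rail has two edges in the same wall.

We now adapt the walls to $G(\lambda,m)$. Let $\Delta$ be one of the six triangles. For $1\le j\le r$, let $Z_j$ be the wall between its lines $s+t=j-1$ and $s+t=j$. For $\Delta_0$ these are the walls $H_l$ with $\lambda\le l\le m$. For $\Delta_1$ they are the walls $Y_k$ with $2D-r<k\le2D$; here $2D-r=n+\lambda-1\ge n$. We replace $Z_j$ by the \emph{bent} wall $Z'_j$ made of
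\begin{itemize}
\item the edges of $Z_j$ with both ends in $t\le0$;
\item the edges $(j-1,t)(j,t)$, for $0\le t\le r-j$;
\item the edges $(s,r-j)(s,r-j+1)$, for $0\le s\le j-1$;
\item the edges of $Z_{r+1-j}$ with both ends in $s\le0$.
\end{itemize}
It is again crossed by a simple curve that cuts the disc in two. Outside $\Delta$ its rails follow lines $s+t=c$. Inside $\Delta$ they are made of straight segments joining the points
\begin{align*}
&(j-1,0),\ (j-1,r-j),\ (0,r-j) &&\text{(the \emph{inner} rail)},\\
&(j,0),\ (j,r-j),\ (j-1,r-j+1),\ (0,r-j+1) &&\text{(the other rail)}.
\end{align*}
A bent wall keeps the type of the wall that it replaces (horizontal, or corner of type $X$, $Y$, $\bar X$ or $\bar Y$). All other walls are \emph{straight}. They only lose their deleted edges, and they keep their rails. The walls $Z'_1,\dots,Z'_r$ partition the same set of edges as $Z_1,\dots,Z_r$. Hence each edge of $G(\lambda,m)$ lies in exactly two walls.

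\begin{lemma}\label{lem:rails}
In $G(\lambda,m)$, no rail has two edges in the same wall.
\end{lemma}
\begin{proof}
Along a rail of a bent wall, the local coordinates $s$ and $t$ are monotone, and the rail stays in the strip of its triangle. Together with (R1)--(R4), this shows that no rail has two edges in the same straight wall.

Now consider the bent walls of a triangle $\Delta$. A rail of $Z'_j$ meets $Z'_r,\dots,Z'_{j+1}$ and then $Z'_{j-1},\dots,Z'_1$, each once. Along a rail of any other wall, $s+t$ is monotone within the trapezoid of $\Delta$. By (\ref{eq:strip}), the edges of that rail that belong to $Z'_1,\dots,Z'_r$ lie on a single line $s=c$ or $t=c$. If $c\le0$ or $c\ge r$, this line meets the bent walls in increasing or decreasing order. If $0<c<r$, the line $s=c$ meets $Z'_1,\dots,Z'_c$ and then $Z'_r,\dots,Z'_{c+1}$. The line $t=c$ is symmetric.\qed
\end{proof}

\begin{lemma}\label{lem:dist}
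In $G(\lambda,m)$, a shortest path has at most one edge in each wall. The distance between two vertices is half the number of walls that separate them.
\end{lemma}
\begin{proof}
Each edge lies in two walls. So the length of a path is at least half the number of walls separating its ends, with equality exactly when it has at most one edge in each wall. Suppose that a shortest path has two edges in a wall $W$, and take two consecutive such edges. The subpath that starts with the first one and ends with the second one has both ends on the same rail of $W$. By Lemma~\ref{lem:rails}, that rail joins these ends by a strictly shorter path, a contradiction.\qed
\end{proof}

\subsection{The $\alpha_{n-1}$-metric property}

\begin{theorem}\label{thm:lower}
For all positive integers $\lambda\le m\le3\lambda/2$, the planar graph $G(\lambda,m)$ is $\alpha_{m+2\lambda-1}$-metric and has hyperbolicity at least $m+\lambda$.
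\end{theorem}
\begin{proof}
Let $u=(0,N)$ and $a=(N,0)$ in $T$, and let $b$ and $v$ be their respective copies in $\bar T$. Each of these four vertices is separated from the other three by $n$ corner walls. The $2D$ horizontal walls separate $\{u,a\}$ from $\{b,v\}$. The $2D$ outer and middle walls separate $\{u,b\}$ from $\{a,v\}$. By Lemma~\ref{lem:dist}, $d(u,v)=d(a,b)=n+2D$, and the other four distances equal $n+D$. So the hyperbolicity is at least $D$.

Now let an edge $e=ww'$ split two vertices $z,z'$. Let $\cal S$ be the set of walls that separate $w$ from both $z$ and $z'$. By Lemma~\ref{lem:dist}, $\eps_w(z,z')=|{\cal S}|$. We must prove $|{\cal S}|\le n-1$.

Let $W$ be either of the two walls containing $e$. By Lemma~\ref{lem:dist}, $W$ separates $z$ from $z'$, so $W\notin\cal S$. A shortest $(z,z')$-path has an edge $e'$ in $W$, and no edge in a wall of $\cal S$. Hence every wall of $\cal S$ separates the ends of $e$ from the ends of $e'$. We obtain:
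\begin{quote}
$(*)$ Every wall of $\cal S$ meets both rails of $W$. On each of these rails, all walls of $\cal S$ are met on the same side of $e$.
\end{quote}
By (R2)--(R4), no wall of type $X$ meets a rail of a straight wall $X_j$. By symmetry, three cases remain.

\medskip\noindent
\textit{Case 1: $e$ lies in $T\cup L$, in a corner wall $W$ of type $Y$, and in no horizontal wall.}
If the other wall of $e$ has type $\bar Y$ and is a corner wall, then $e$ lies in $L$ and both walls are straight. By $(*)$ and (R4), $\cal S$ contains only outer walls $X_j$, so $|{\cal S}|\le\lambda$.

Otherwise, the other wall of $e$ is some $X_j$. It is straight, because bent walls of type $X$ lie in $x\ge n$, hence in $y\le D$. So $\cal S$ has no wall of type $X$. If $W$ is straight, apply (R4) to its rail $y=c$ with $c\ge D+1$. It shows that $\cal S$ has at most $D$ horizontal walls and at most $\lambda-1$ others. If $W$ is bent, then $\cal S$ has at most $D$ horizontal walls and at most $r-1\le\lambda-1$ other bent walls of $\Delta_1$. In both cases $|{\cal S}|\le D+\lambda-1=n-1$.

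\medskip\noindent
\textit{Case 2: $e$ lies in $T$ and in two walls $X_j,Y_k$ with $j,k\le D$.}
Since $j+k\ge n+1$, both are middle walls. By $(*)$ and (R3), all walls of $\cal S$ are horizontal. As $e$ was not deleted from $\Delta_0$, its height is at most $\lambda-1$. So a rail of $X_j$ meets at most $D+\lambda-1=n-1$ horizontal walls on either side of $e$.

\medskip\noindent
\textit{Case 3: $e$ lies in $T$, in a horizontal wall $W$, and in a wall $W'$ of type $X$.}
Apart from walls of type $Y$, the set $\cal S$ contains at most $r-1$ horizontal walls, and none if $W$ is straight. It also contains at most $r-1$ walls of type $X$, and none if $W'$ is straight. It contains nothing else, because the rails of $W$ lie in $T$.

If $W'$ is bent, then its inner rail has $x\ge2D-r+1$, and so $y\le\lambda+r-1$. Hence
\[
|{\cal S}|\le\lambda+3(r-1)\le2\lambda+r-1\le n-1 .
\]

So let $W'=X_j$ be straight. Write $e=(j-1,y)(j,y)$ and $l=j+y-n$, so that $1\le l\le D$. We apply $(*)$ to the rail of $W'$ through $(j,y)$. Above $e$ this rail has $D-l$ edges. If the walls of $\cal S$ are met there, then $|{\cal S}|\le(D-1)+(r-1)\le n-1$. Below $e$, the number $K$ of walls of type $Y$ that it meets is
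\[
K=\begin{cases}
y-D\le\lambda+l-1&\text{if $X_j$ is an outer wall,}\\
y-\lambda\le m+l-1&\text{if $X_j$ is a middle wall,}\\
y\le\lambda+l-1&\text{if $X_j$ is a corner wall.}
\end{cases}
\]
If $W$ is bent, then $l\le m$. Since $2m\le3\lambda$,
\[
|{\cal S}|\le K+r-1\le3m-\lambda-1\le n-1 .
\]
If $W$ is straight, then $|{\cal S}|\le K$. For an outer or a corner wall $X_j$, we have $K\le\lambda+D-1=n-1$. For a middle wall $X_j$, we have $y\le2D-r=n+\lambda-1$, because $e$ was not deleted from $\Delta_1$. Again $K\le n-1$.\qed
\end{proof}

\begin{corollary}\label{cor:f}
We have $f(1)=1$, $f(2)=2$ and, for every $i\ge1$,
\[
5\left\lfloor\frac{i+1}{7}\right\rfloor\le f(i)\le i .
\]
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{thm:main}. It is attained for $i=1$ by chordal graphs~\cite{Ch86,BKM01}, and for $i=2$ by $G(1,1)$. The graph $G(2k,3k)$ gives $f(7k-1)\ge5k$, and $f$ is nondecreasing.\qed
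\end{proof}

\section{Conclusion}\label{sec:ccl}

We proved that $\alpha_i$-metric graphs are $i$-hyperbolic for every $i\ge1$, and that this is best possible for $i=1,2$. The known range for the leading constant of $f$ shrinks from $[\frac12,\frac32]$ to $[\frac57,1]$. We were not able to determine the constant, and the first undetermined value is $f(3)\in\{2,\frac52,3\}$.

The main open question is whether $f(i)=i-o(i)$. Our proof points to a simpler version of it. When $x\in I(u,v)$ and both $\eps_x(u,a)$ and $\eps_x(v,a)$ exceed $i$, Lemma~\ref{lem:key} bounds their sum by $3i+1$. It would be interesting to know whether this sum can be $3i-o(i)$.

\end{document}
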